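\documentclass[a4paper]{amsart}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\usM}{\overline{\mathcal M}}
\newcommand{\lsM}{\underline{\mathcal M}}
\newcommand{\udim}{\overline{\dim}}
\newcommand{\ldim}{\underline{\dim}}
\newcommand{\bd}{\partial}
\newcommand{\se}{\searrow}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\vlim}{\stackrel{v}{\longrightarrow}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Local Minkowski content and local S-content]{A short proof of the equivalence of local Minkowski content and local S-content}
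\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A75, 28A80}
\keywords{parallel set, surface area, Minkowski content, S-content, coarea formula, vague convergence}

\begin{abstract}
A theorem of Winter states that, for a closed set $A\subset\R^d$ of volume zero, the rescaled volume measures of the parallel sets $A_r$ converge as $r\se0$ if and only if the rescaled surface measures do, and that the limits agree. We give a short direct proof. Moving points towards their nearest points in $A$ compares the surface measures at any two radii. Integrating this comparison traps the surface measure between two difference quotients of the volume. The argument treats bounded and unbounded sets at once, and it also gives the corresponding result for relative contents. Beyond basic measure theory, it uses only Rademacher's theorem and the coarea formula.
\end{abstract}
\maketitle

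\section{Introduction}

Let $A\subset\R^d$ be a nonempty closed set with distance function $d_A$, and for $r>0$ let
$$
A_r:=\{x\in\R^d: d_A(x)<r\}
$$
be its \emph{open $r$-parallel set}. The study of the volume $\lambda_d(A_r)$ and the surface area $\Ha^{d-1}(\bd A_r)$ as functions of $r$, for general bounded sets, goes back to Kneser \cite{Kneser} and Stach\'o \cite{Stacho}. Rataj and Winter \cite{RW10} compared the asymptotics of the two functions as $r\se0$, which are described by the Minkowski content and the S-content. For bounded sets of volume zero, if one of these contents exists and is positive and finite, then the other exists and has the same value; see Honzl and Rataj \cite{HR12} and Rataj and Winter \cite{RW13}.

Winter \cite{W} extended this equivalence from numbers to measures. To state his result, fix $s\in[0,d)$, put $\kappa_t:=\pi^{t/2}/\Gamma(1+\frac t2)$, and define
\begin{equation}\label{eq:def}
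\mu_r^s(A,\cdot):=\frac{\lambda_d(A_r\cap\cdot)}{\kappa_{d-s}\,r^{d-s}},
\qquad
\sigma_r^s(A,\cdot):=\frac{\Ha^{d-1}(\bd A_r\cap\cdot)}{(d-s)\kappa_{d-s}\,r^{d-s-1}}.
\end{equation}
The vague limits of these measures as $r\se0$, when they exist, are the \emph{local Minkowski content} and the \emph{local S-content} of $A$. Vague convergence, written $\vlim$, means convergence of the integrals of all continuous functions with compact support.

For a Borel set $\Omega$, the limits of the numbers $\mu_r^s(A,\Omega)$ and $\sigma_r^s(A,\Omega)$ are the \emph{relative contents} $\sM^s(A,\Omega)$ and $\sS^s(A,\Omega)$. The choice $\Omega=\R^d$ gives the \emph{Minkowski content} $\sM^s(A)$ and the \emph{S-content} $\sS^s(A)$. We write $\usM^s(A,\Omega)$ and $\lsM^s(A,\Omega)$ for the upper and lower limits of $\mu_r^s(A,\Omega)$.

For the dimension of a possibly unbounded set we use the definition in \cite{W}. Let $\pi_A$ be the metric projection onto $A$, defined at those points whose nearest point in $A$ is unique, and let $B_1\subset B_2\subset\dots$ be bounded open sets covering $\R^d$. Then
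\begin{equation}\label{eq:dim}
\udim_M A:=\inf\{t\ge0:\usM^t(A,\pi_A^{-1}(B_n))<\infty\text{ for all }n\}.
\end{equation}
The same formula with $\lsM^t$ defines $\ldim_M A$, and $\dim_M A$ denotes the common value if the two agree. For compact sets these are the usual Minkowski dimensions.

\begin{Theorem}[{Winter \cite[Theorems 4.1 and 4.8]{W}}]\label{thm:main}
Let $A\subset\R^d$ be closed, let $s\in[0,d)$, and let $\mu$ be a Radon measure on $\R^d$. The following assertions are equivalent:
\begin{enumerate}
\item[(i)] $\mu_r^s(A,\cdot)\vlim\mu$ as $r\se0$;
\item[(ii)] $\lambda_d(A)=0$ and $\sigma_r^s(A,\cdot)\vlim\mu$ as $r\se0$.
\end{enumerate}
If they hold, then $\mu$ is concentrated on $A$, and $\dim_M A=s$ provided $\mu\ne0$. For compact $A$, vague convergence in {\rm(i)} and {\rm(ii)} is equivalent to weak convergence, and either assertion implies
$$
\mu(A)=\sM^s(A)=\sS^s(A).
$$
\end{Theorem}

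We cite \cite{W} in its arXiv version of October 2016. There the condition $\lambda_d(A)=0$ is not written in the two theorems, but it follows from (i) and cannot be omitted from (ii); see Remark~\ref{rem:volume}. Theorem~\ref{thm:outer} below is a form of the equivalence that needs no such condition. The case $A=\emptyset$ is trivial and is left aside.

The proof in \cite{W} begins with the functions $r\mapsto\lambda_d(A_r\cap\pi_A^{-1}(B))$, which satisfy Kneser's growth inequality. Their right derivatives are identified with surface areas through the Steiner formula and the support measures of Hug, Last and Weil \cite{HLW04}; this step was later corrected in \cite[Section~2]{RW25}. Results on Kneser functions from \cite{RW10,RW13} then relate the relative contents. The passage to measures uses a generator of the Borel $\sigma$-algebra adapted to $\pi_A$ together with Prohorov's theorem, and unbounded sets require a further exhaustion and tightness argument. We know of no other proof in the literature.

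The proof given here needs none of these steps. Its tools are classical, and we claim no novelty for them individually. The Lipschitz estimate for the map along nearest point segments originates in Kneser's proof of his inequality \cite[Hilfssatz~7]{Kneser}. Its consequence \eqref{eq:hausdorff} for Hausdorff measures is stated by T\'oth \cite[Propositions 3.3 and 3.4]{Toth}, who combines it with the coarea formula in a study of suprema and infima of functions over balls. The use of difference quotients is the standard proof of the monotone density theorem \cite[Theorem~1.7.2]{BGT}, and was applied to Kneser functions in \cite[Proposition~2.3]{RW13}.

Our observation is that this last argument can be run on the surface measures themselves, if the test function is allowed to change slightly from one radius to the other. The volume is then never differentiated, so no radii are exceptional. Continuous test functions are handled directly, so no compactness or uniqueness argument is needed.

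Section~\ref{sec:area} contains the comparison of surface measures, and Section~\ref{sec:relations} its consequences for limits. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:measures}. None of the results mentioned above is assumed.

\section{Local surface area at two parallel radii}\label{sec:area}

We write $\nu(f):=\int f\,d\nu$ for a measure $\nu$, and we consider the Borel measures
$$
V_r:=\lambda_d\bigl((A_r\setminus A)\cap\cdot\bigr),\qquad S_r:=\Ha^{d-1}(\bd A_r\cap\cdot),\qquad r>0.
$$
For each $x\in\R^d$ choose a nearest point $p(x)\in A$. The choice is arbitrary and need not be measurable. For $x\notin A$ let $I_x$ be the segment from $p(x)$ to $x$, with $x$ included and $p(x)$ excluded. Then
\begin{equation}\label{eq:segment}
d_A(y)=|y-p(x)|\qquad\text{for all }y\in I_x,
\end{equation}
because $|y-p(x)|\ge d_A(y)\ge d_A(x)-|x-y|=|y-p(x)|$. In particular, every point with $d_A(x)=r$ is a limit of points of $A_r$, and so $\bd A_r=\{d_A=r\}$ for all $r>0$.

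We use two textbook facts about a Lipschitz function $u:\R^d\to\R$; see \cite[Sections 3.1 and 3.4]{EG}. It is differentiable almost everywhere (Rademacher's theorem), and for every Borel function $h\ge0$ it satisfies the coarea formula
$$
\int_{\R^d}h\,|\nabla u|\,d\lambda_d=\int_\R\int_{\{u=t\}}h\,d\Ha^{d-1}\,dt .
$$
Suppose that the $1$-Lipschitz function $d_A$ is differentiable at $x\notin A$. By \eqref{eq:segment}, its derivative in the direction of the unit vector $(x-p(x))/d_A(x)$ is $1$. Hence this vector is $\nabla d_A(x)$, whichever nearest point was chosen. So at almost every $x\notin A$ the nearest point is unique and $|\nabla d_A(x)|=1$. The coarea formula with $h=f\,\ind{A_r\setminus A}$ now gives
\begin{equation}\label{eq:coarea}
V_r(f)=\int_0^r S_t(f)\,dt\qquad\text{for all $r>0$ and all Borel functions }f\ge0.
\end{equation}

The next lemma is the only other geometric ingredient.

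\begin{Lemma}\label{lem:compare}
Let $0<a\le b$, and let $f,g\ge0$ be Borel functions such that $f(x)\le g(y)$ whenever $x\in\bd A_b$ and $y\in I_x$. Then
$$
S_b(f)\le(b/a)^{d-1}S_a(g).
$$
\end{Lemma}

\begin{proof}
Put $\theta:=a/b$ and $T(x):=\theta x+(1-\theta)p(x)$ for $x\in\bd A_b$. Then $T(x)\in I_x$, and $T(x)\in\bd A_a$ by \eqref{eq:segment}. For $x,x'\in\bd A_b$, adding the inequalities
$$
|x-p(x)|^2\le|x-p(x')|^2,\qquad |x'-p(x')|^2\le|x'-p(x)|^2
$$
gives $\langle p(x)-p(x'),x-x'\rangle\ge0$. Hence $\langle T(x)-T(x'),x-x'\rangle\ge\theta|x-x'|^2$, and therefore $|T(x)-T(x')|\ge\theta|x-x'|$. Thus $T$ is injective, and its inverse is $(b/a)$-Lipschitz. For the outer measure $\Ha^{d-1}$ this implies
\begin{equation}\label{eq:hausdorff}
\Ha^{d-1}(E)\le(b/a)^{d-1}\,\Ha^{d-1}(T(E))\qquad\text{for all }E\subset\bd A_b .
\end{equation}
By hypothesis, $T$ maps $\bd A_b\cap\{f>\tau\}$ into $\bd A_a\cap\{g>\tau\}$ for each $\tau>0$. So $S_b(\{f>\tau\})\le(b/a)^{d-1}S_a(\{g>\tau\})$, and integration over $\tau$ proves the lemma.
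\end{proof}

In particular, every $S_r$ is a Radon measure. Indeed, if $U$ is a ball and $U_r$ its parallel set, the lemma gives $(t/r)^{d-1}S_r(U)\le S_t(U_r)$ for $0<t\le r$. By \eqref{eq:coarea}, it follows that $\frac rd\,S_r(U)\le V_r(U_r)<\infty$.

\section{Relations between rescaled volume and rescaled surface area}\label{sec:relations}

From now on put $\alpha:=d-s>0$ and
$$
\nu_r:=\frac{V_r}{\kappa_\alpha r^\alpha},\qquad
\sigma_r:=\frac{S_r}{\alpha\kappa_\alpha r^{\alpha-1}}.
$$
Thus $\sigma_r=\sigma_r^s(A,\cdot)$, while $\nu_r$ is the restriction of $\mu_r^s(A,\cdot)$ to the complement of $A$. All limits in $r$ are taken as $r\se0$.

\begin{Proposition}\label{prop:limits}
Let $f\ge0$ be a Borel function.
\begin{enumerate}
\item[(i)] If $\sigma_r(f)\to M<\infty$, then $\nu_r(f)\to M$.
\item[(ii)] Let $\delta>0$, and let $f^-,f^+\ge0$ be Borel functions such that
\begin{equation}\label{eq:order}
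f^-(x)\le f(y)\quad\text{and}\quad f(x)\le f^+(y)\qquad\text{for all }x\in A_\delta\setminus A,\ y\in I_x .
\end{equation}
If $\nu_r(f^-)\to M^-<\infty$ and $\nu_r(f^+)\to M^+<\infty$, then
$$
M^-\le\liminf_{r\se0}\sigma_r(f)\le\limsup_{r\se0}\sigma_r(f)\le M^+ .
$$
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) By \eqref{eq:coarea}, we have $\nu_r(f)=\int_0^r\sigma_t(f)\,\alpha t^{\alpha-1}r^{-\alpha}\,dt$. This is an average of $\sigma_t(f)$ with respect to a probability measure on $(0,r)$, so it tends to $M$.

(ii) Fix $0<q<1<Q$. Let $r$ be so small that $Qr<\delta$ and $V_{Qr}(f^\pm)<\infty$. By \eqref{eq:order} and Lemma~\ref{lem:compare},
\begin{align*}
S_t(f^-)&\le(t/r)^{d-1}S_r(f)\qquad\text{for } r\le t\le Qr,\\
S_t(f^+)&\ge(t/r)^{d-1}S_r(f)\qquad\text{for } qr\le t\le r.
\end{align*}
Integrating over these two intervals and using \eqref{eq:coarea}, we obtain
$$
\frac{V_{Qr}(f^-)-V_r(f^-)}{Q^d-1}\le\frac rd\,S_r(f)\le\frac{V_r(f^+)-V_{qr}(f^+)}{1-q^d}.
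$$
After division by $\kappa_\alpha r^\alpha$, this reads
$$
\frac{Q^\alpha\nu_{Qr}(f^-)-\nu_r(f^-)}{Q^d-1}\le\frac\alpha d\,\sigma_r(f)\le\frac{\nu_r(f^+)-q^\alpha\nu_{qr}(f^+)}{1-q^d}.
$$
As $r\se0$, the outer terms tend to $\frac{Q^\alpha-1}{Q^d-1}M^-$ and $\frac{1-q^\alpha}{1-q^d}M^+$. Both fractions tend to $\alpha/d$ as $q,Q\to1$, and the assertion follows.
\end{proof}

Before turning to measures, we note the case of indicator functions, which is not needed for Theorem~\ref{thm:main}. In the terminology of \cite{Stacho}, a set $\Omega$ is \emph{metrically associated} with $A$ if $p$ can be chosen so that $I_x\subset\Omega$ for all $x\in\Omega\setminus A$. For $\Omega=\pi_A^{-1}(B)$ the next statement gives \cite[Theorem~3.4]{W}, again with the volume condition made explicit. For $\Omega=\R^d$ it gives the global result of \cite{HR12,RW13}.

\begin{Corollary}\label{cor:relative}
Let $\Omega$ be a Borel set metrically associated with $A$, and let $M\in[0,\infty)$. Then $\sM^s(A,\Omega)=M$ if and only if $\lambda_d(A\cap\Omega)=0$ and $\sS^s(A,\Omega)=M$.
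\end{Corollary}

\begin{proof}
If $\lambda_d(A\cap\Omega)>0$, then $\mu_r^s(A,\Omega)\to\infty$ and both assertions fail. Otherwise $\mu_r^s(A,\Omega)=\nu_r(\Omega)$, and Proposition~\ref{prop:limits} applies with $f^-=f=f^+=\ind{\Omega}$.
\end{proof}

\section{Convergence as measures}\label{sec:measures}

We first prove the equivalence in a form that holds whatever the volume of $A$.

\begin{Theorem}\label{thm:outer}
Let $A\subset\R^d$ be closed, let $s\in[0,d)$, and let $\mu$ be a Radon measure on $\R^d$. Then $\nu_r\vlim\mu$ if and only if $\sigma_r\vlim\mu$.
\end{Theorem}

\begin{proof}
It suffices to consider test functions $f\in C_c(\R^d)$ with $f\ge0$. If $\sigma_r\vlim\mu$, then $\nu_r(f)\to\mu(f)$ by Proposition~\ref{prop:limits}(i).

Conversely, suppose that $\nu_r\vlim\mu$. For $0<\delta\le1$ put
$$
f_\delta^-(x):=\min_{|z|\le\delta}f(x+z),\qquad f_\delta^+(x):=\max_{|z|\le\delta}f(x+z).
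$$
These functions are supported in a compact set independent of $\delta$. Since $f$ is uniformly continuous, they are continuous and converge uniformly to $f$ as $\delta\se0$. They satisfy \eqref{eq:order}, because $|x-y|<\delta$ for $x\in A_\delta\setminus A$ and $y\in I_x$. Proposition~\ref{prop:limits}(ii) therefore gives
$$
\mu(f_\delta^-)\le\liminf_{r\se0}\sigma_r(f)\le\limsup_{r\se0}\sigma_r(f)\le\mu(f_\delta^+).
$$
Letting $\delta\se0$, we conclude that $\sigma_r(f)\to\mu(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\mu_r:=\mu_r^s(A,\cdot)$. If (i) holds, then
$$
\int_A f\,d\lambda_d\le\kappa_\alpha r^\alpha\mu_r(f)\to0
$$
for every nonnegative $f\in C_c(\R^d)$, so $\lambda_d(A)=0$. Under either (i) or (ii) we thus have $\mu_r=\nu_r$, and the equivalence is Theorem~\ref{thm:outer}. The limit is concentrated on $A$, since $\mu_r(f)=0$ for small $r$ whenever $f$ has compact support disjoint from $A$.

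If $A$ is compact, the measures $\mu_r$ and $\sigma_r$ with $r\le1$, and hence their vague limits, are carried by the compact set $\overline{A_1}$. On this set every bounded continuous function agrees with a function in $C_c(\R^d)$, so vague and weak convergence coincide. Testing with the constant $1$ gives $\mu(A)=\sM^s(A)=\sS^s(A)$.

It remains to determine the dimension when (i) holds and $\mu\ne0$. Let $r\le1$. For each $n$, the set $A_r\cap\pi_A^{-1}(B_n)$ lies in the bounded parallel set $(B_n)_1$. Choosing $f\in C_c(\R^d)$ with $f\ge\ind{(B_n)_1}$, we get
$$
\usM^s(A,\pi_A^{-1}(B_n))\le\mu(f)<\infty .
$$
By \eqref{eq:dim}, $\udim_M A\le s$. Next choose $g\in C_c(\R^d)$ with $0\le g\le1$ and $\mu(g)>0$, and then $n$ with $(\spt g)_1\subset B_n$. As noted before \eqref{eq:coarea}, almost every point of $A_r\cap\spt g$ has a unique nearest point in $A$, and this nearest point lies in $B_n$. Hence
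$$
\lsM^s(A,\pi_A^{-1}(B_n))\ge\mu(g)>0 .
$$
Consequently $\lsM^t(A,\pi_A^{-1}(B_n))=\infty$ for all $0\le t<s$, and so $\ldim_M A\ge s$.
\end{proof}

\begin{Remark}\label{rem:volume}
The two side conditions in Theorem~\ref{thm:main} are necessary. If $A$ is the closed unit ball and $s=d-1$, then $\sigma_r^s(A,\cdot)$ converges weakly to $\frac12\Ha^{d-1}(\bd A\cap\cdot)$, whereas $\mu_r^s(A,A)=\kappa_d/(2r)\to\infty$. So $\lambda_d(A)=0$ is needed in (ii). If $A$ is a single point and $0<s<d$, then (i) holds with $\mu=0$, although $\dim_M A=0\ne s$. So $\mu\ne0$ is needed for the dimension statement, even for compact sets.
\end{Remark}

\end{document}
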